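\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{notation}{Notation}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Ex}{{\mathbf E}}
\newcommand{\ep}{\epsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Late time limit of the genus expansion]
{Late time limit of the genus expansion\\ in Jackiw-Teitelboim gravity\\
with arbitrary Dyson index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The genus expansion of Jackiw-Teitelboim gravity, orientable or not, is shown
to reproduce random matrix statistics at late times, after averaging over
time and to all orders in the temperature. The result holds for every Dyson
index, every spectral curve with a square root edge and any number $n\geq2$ of
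boundaries. The contribution of arbitrary genus to the spectral form factor
is also found at finite temperature, up to a polynomial in the inverse
temperature.
\end{abstract}

\maketitle

This note establishes the random matrix formula for the late time
($\tau$-scaling) limit of the genus expansion in Jackiw-Teitelboim (JT)
gravity with Dyson index $\beta>0$. For orientable surfaces ($\beta=2$) with
two boundaries the formula was conjectured by P.~Saad, D.~Stanford, Z.~Yang and
S.~Yao \cite{SSYY} and explained by means of the KdV equations in
\cite{BKY, OS}; more boundaries were considered in \cite{AIOS}. For
unorientable surfaces ($\beta=1$) the individual genera no longer have a
limit. T.~Weber et al.\ \cite{W1} tested the formula in the Airy model using
genera up to $7/2$, G.~Di~Ubaldo et al.\ \cite{DEHR} summed the high energy
part of that model over all genera, and J.~Tall et al.\ \cite{TWUR} checked
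the formula for JT gravity up to genus one. The question for general $\beta$
was raised in \cite{W2}. Theorems 1 and 2 below cover all $\beta$, all genera
and all spectral curves with a square root edge. They rest on the fact that any
solution of the loop equations comes from the Airy solution by a formal
random change of the energy variable.

Some definitions are needed first. Put $\alpha=2/\beta$. The genus $g$ runs
over $0,\frac12,1,\dots$. We write $x=z^2$, $x_j=z_j^2$,
$\partial=\partial/\partial x$, $\partial_j=\partial/\partial x_j$; the energy is
$E=-x$. Let $\mathcal R_n$ be the ring $\C[[z_1,\dots,z_n]]$ with all $z_i$ and
$z_i+z_j$ inverted. A {\em spectral curve} is an odd real power series
$y(z)=z+O(z^3)$, and its density of states is $\rho(E)=y(i\sqrt E)/\pi i$.
A {\em solution} of the loop equations on $y$ is a family of symmetric
elements $W_{g,n}\in\mathcal R_n$, $n\geq1$, with $W_{0,1}=-y$, such that for all
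$g$ and $I=\{z_1,\dots,z_n\}$, $n\geq0$, the expression
\begin{equation}\label{loop}
\begin{split}
L_g(z,I)={}&W_{g-1,n+2}(z,z,I)
+\sum_{h,\;J\subset I}W_{h,|J|+1}(z,J)\,W_{g-h,n-|J|+1}(z,I\setminus J)\\
&+(1-\alpha)\,\partial W_{g-\frac12,n+1}(z,I)
+\alpha\sum_{j=1}^n\partial_j\,
\frac{W_{g,n}(z,I\setminus z_j)-W_{g,n}(I)}{x-x_j}
\end{split}
\end{equation}
is {\em regular}, that is, even in $z$ and without a pole along $z=0$. Terms
of negative genus are zero. The curve does not determine the solution, and our
results hold for all solutions. The {\em Airy solution} $A_{g,n}$ is given by
$y=z$ and the recursion $L_g(z,I)=0$, $(g,I)\neq(0,\emptyset)$. The function
$A_{g,n}$ is rational and homogeneous of degree $6-6g-5n$; its symmetry will be
seen in the proof of Lemma 2.

JT gravity corresponds to
$$y=\frac{\sin 2\pi z}{2\pi},\qquad \rho=\frac{\sinh 2\pi\sqrt E}{2\pi^2},$$
with genus parameter $\hbar=2e^{-S_0}$. For $\beta=2$ the $W_{g,n}$ are, up to
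normalization, the Laplace transforms of Weil-Petersson volumes
\cite{EO, SSS}. For unorientable surfaces the volumes diverge, and the theory
is regularized by passing to the polynomial curves
$y_l=\frac1{2\pi}\sin(l\arcsin(2\pi z/l))$ with $l$ odd and large
\cite{SW, S, TWUR}. The $W_{g,n}$ are then computed by residues
(\cite{TWUR}, Sect.~2). They are rational, with poles only along $z_i+z_j=0$
and at the zeros of $y_l(z_i)$, which are real.

\begin{notation}
For $\re s_j>0$ put
$$\check f(s_1,\dots,s_n)=\frac1{(2\pi i)^n}\int
f\;e^{s_1x_1+\dots+s_nx_n}\,dx_1\cdots dx_n,$$
where each $z_j$ runs upwards along a line $\re z_j=c$ with small $c>0$. The
genus $g$ amplitude with $n$ boundaries is $Z_{g,n}=\check W_{g,n}$, whenever
this integral makes sense. Let $W^{(m)}_{g,n}$ be the homogeneous component of
$W_{g,n}$ of degree $6-6g-5n+m$; we will see that it vanishes for $m<0$. The
term of order $m$ in the low temperature expansion of the full amplitude is
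the series
$$Z_n^{(m)}(s;\hbar)=\sum_g\hbar^{2g-2+n}\,\check W^{(m)}_{g,n}(s).$$
In orientable JT gravity $Z_n^{(2k)}$ collects the intersection numbers
containing $\kappa_1^k$.
\end{notation}

On the random matrix side, consider the process $\mathrm{Sine}_\beta$ of
\cite{VV}, scaled to have density $r$. In the coordinates $p_1$ and
$\omega_j=p_j-p_1$ its $n$-th cumulant measure (diagonals included) is
$dp_1\otimes\sigma_{n,r}(d\omega_2\dots d\omega_n)$. The {\em form factor}
$K_n(\theta)=\int e^{-2\pi i\theta\cdot\omega}\sigma_{n,1}(d\omega)$ is a
tempered distribution on $\R^{n-1}$; for example, $K_2=\min(|\theta|,1)$ if
$\beta=2$. The random matrix prediction is the case $\ep=1$ of
\begin{equation}\label{U}
\int_0^\infty e^{-bE}\rho_\ep(E)\,
K_n\!\left(\frac{\tau}{2\pi\rho_\ep(E)}\right)dE
=\sum_{m\geq0}\ep^m\,U_n^{(m)}(b,\tau),\qquad
\rho_\ep(E)=\frac{\rho(\ep^2E)}{\ep}.
\end{equation}
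Its low temperature coefficients $U_n^{(m)}$ are defined by pairing the
integrand with a test function of $\tau$ and expanding it in $\ep$.

\begin{thm}
For any $\beta>0$, any solution of the loop equations, $n\geq2$ and $m\geq0$,
the series $Z^{(m)}_n(s;\hbar)$ converges for all $\hbar$, locally uniformly in
$\re s_j>0$. Let $b_j>0$, $b=b_1+\dots+b_n$, $\tau=(\tau_2,\dots,\tau_n)$ and
$\tau_1=-\tau_2-\dots-\tau_n$. Then
\begin{equation}\label{main}
\lim_{\hbar\to+0}\hbar\,Z_n^{(m)}\Bigl(b_1+\frac{i\tau_1}\hbar,\dots,
b_n+\frac{i\tau_n}\hbar;\hbar\Bigr)=U_n^{(m)}(b,\tau)
\end{equation}
as distributions in $\tau\in\R^{n-1}$.
\end{thm}

For the second result we need the coefficients $c_g=c_g(\beta)$ of the
expansion $K_2(\theta)\sim\sum_gc_g\theta^{2g+1}$, $\theta\to+0$. For general
$\beta$ it is understood in the sense that
\begin{equation}\label{cg}
\int_0^\infty\theta^2K_2(\theta)\,e^{-u\theta}d\theta\sim
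\sum_gc_g\,\frac{(2g+3)!}{u^{2g+4}},\qquad u\to+\infty,
\end{equation}
and its existence is part of Lemma 3.

\begin{thm}
Let $y$ be holomorphic in a strip $|\re z|<\delta$, with $\rho$ increasing on
$(0,\infty)$. Suppose that for some $k$ the series
$(z_1z_2(z_1+z_2))^kW_{g,2}$ extends to a holomorphic function of polynomial
growth in $|\re z_1|,|\re z_2|<\delta$. Then for $b>0$ and every nonnegative
integer $\nu>g-1$
\begin{equation}\label{term}
\lim_{t\to+\infty}\frac{1}{t^{2g+1}}\Bigl(-\frac{\partial}{\partial b}\Bigr)^{\nu}
Z_{g,2}\Bigl(\frac b2+it,\frac b2-it\Bigr)
=\frac{c_g}{(2\pi)^{2g+1}}\int_0^\infty\frac{E^\nu e^{-bE}}{\rho(E)^{2g}}\,dE .
\end{equation}
\end{thm}

\begin{rem}
Both theorems apply to the curves $y_l$. Their right hand sides depend only on
$\rho$ and tend to those for the JT density as $l\to\infty$, so the
regularization leaves no trace. For $\beta=1$ one has
$K_2=2\theta-\theta\log(1+2\theta)$ on $[0,1]$, whence $c_0=2$ and
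$c_g=(-2)^{2g}/2g$ for $g>0$; for $g\leq1$ formula (\ref{term}) agrees with
\cite{TWUR}.

The two statements complement each other. Theorem 2 is pointwise in time and
exact in $b$, but it does not see polynomials in $b$ of degree at most $g-1$.
The derivative cannot be dropped: for $\beta=1$ there is a term $\log t$ in genus
one, and there are positive powers of $t$ in higher genera \cite{W1}. Theorem 1
shows that these divergences cancel in the sum over $g$ and leave exactly the
random matrix answer, plateau included. The full genus series diverges already
in orientable JT gravity, which is why we sum over $g$ at fixed $m$. We do not
assert that (\ref{main}) holds without averaging in $\tau$.
\end{rem}

To state the main lemma, let $T(x)=x+\sum_{k\geq0}w_kx^k$ with indeterminate
coefficients, and put
$$A^T_{g,n}=A_{g,n}\bigl(\sqrt{T(x_1)},\dots,\sqrt{T(x_n)}\bigr)
\prod_{j=1}^nT'(x_j)+\Theta_{g,n},$$
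where the only nonzero $\Theta_{g,n}$ are
$$\Theta_{\frac12,1}=\frac{\alpha-1}2\,\frac{T''}{T'},\qquad
\Theta_{0,2}=\frac\alpha2\,\partial_1\partial_2
\log\frac{T(x_1)-T(x_2)}{x_1-x_2}.$$
Everything is expanded in powers of the $w_k$. The coefficients of
$\sqrt{T(x)}=z+\cdots$ are odd Laurent monomials in $z$, so
$\sqrt{T(x_i)}+\sqrt{T(x_j)}$ is divisible by $z_i+z_j$. Hence the coefficient
of $w_{k_1}\cdots w_{k_d}$ in $A^T_{g,n}$ is a homogeneous element of
$\mathcal R_n$ of degree
\begin{equation}\label{deg}
6-6g-5n+\textstyle\sum_i(2k_i-2).
\end{equation}
Its poles along $z_i+z_j=0$ are no worse than those of $A_{g,n}$, and its poles
along $z_i=0$ are bounded in terms of $g$, $n$ and the power of $w_0$.

A {\em formal average} is a linear map
$\langle\,\cdot\,\rangle:\C[w_0,w_1,\dots]\to\C[[\hbar]]$ with
$\langle1\rangle=1$, specified as follows. We have $T=T_0+\hbar\,\xi$, where
$T_0=x+O(x^2)$ is a fixed series, and the joint cumulant of
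$\xi(x_1),\dots,\xi(x_n)$ is
$$\sum_{g:\;(g,n)\neq(0,1)}\hbar^{2g-2+n}\,T_{g,n}(x_1,\dots,x_n)$$
with arbitrary symmetric power series $T_{g,n}$. The moments of $\xi$ are power
series in $\hbar$, so every factor $w_0$ or $w_1$ contributes at least one power
of $\hbar$. Finally, the {\em moments} of a family $W$ are
$$M_n[W]=\sum_\Pi\prod_{B\in\Pi}\sum_g\hbar^{2g-2+|B|}\,W_{g,|B|}(z_B),$$
where $\Pi$ runs over the partitions of $\{1,\dots,n\}$. By the above,
$\langle M_n[A^T]\rangle$ is a well defined element of $\mathcal R_n((\hbar))$.

\begin{lemma}
For every solution $W$ on $y$ there is a formal average with
$T_0'\sqrt{T_0}=y$ such that $M_n[W]=\langle M_n[A^T]\rangle$ for all $n$.
\end{lemma}

{\em Proof of Lemma 1.} First we check that the expression (\ref{loop}) formed
with $A^T$ is regular. Up to regular terms, the last sum in (\ref{loop}) can be
absorbed into the sum of products by replacing $W_{0,2}$ there with
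$W_{0,2}+\frac\alpha2(x_1-x_2)^{-2}$. The term $\Theta_{0,2}$ makes this
combination transform as a differential in each variable. The derivative in the
third term of (\ref{loop}) produces an extra summand with the factor
$(1-\alpha)T''(x)$, which is cancelled by the two products containing
$\Theta_{\frac12,1}$. All other occurrences of $\Theta$ give regular terms.
Modulo regular terms we thus get the $L_g$ of the Airy solution, evaluated at
$\sqrt T$ and multiplied by $T'(x)^2\prod T'(x_j)$, and this is regular.

Next, for any family the expression
$$M_{n+2}(z,z,I)+(1-\alpha)\,\partial M_{n+1}(z,I)
+\alpha\sum_j\partial_j\frac{M_n(z,I\setminus z_j)-M_n(I)}{x-x_j}$$
equals $\sum_{J\subset I}\sum_g\hbar^{2g-2+|J|}L_g(z,J)\,M_{n-|J|}(I\setminus J)$,
where $M_0=1$. By induction on $n$, all these expressions are regular if and only if all
$L_g$ are. So the loop equations are linear in the moments, and they hold for
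$\langle M_n[A^T]\rangle$.

Expand $M_n[A^T]$ in powers of $\xi$, and the average in cumulants. The result is a
sum over bipartite graphs. A white vertex of valence $d$ is a term of degree $d$
in $\xi$ of some $A^T_{h,|B|}(z_B)$, and carries $\hbar^{2h-2+|B|+d}$. A black
vertex of valence $k$ is some $T_{h,k}$, and carries $\hbar^{2h-2+k}$. A
connected graph has order $\hbar^{2g-2+n}$, where $g$ is the sum of all labels
$h$ and of the first Betti number. Let $\widehat W_{g,n}$ be the sum of these
connected graphs. Then $\langle M_n[A^T]\rangle=M_n[\widehat W]$ and
$\widehat W_{0,1}=-T_0'\sqrt{T_0}$. With
$T_0=\left(\frac32\int_0^xy\,dx\right)^{2/3}$ the family $\widehat W$ is
therefore a solution on $y$, whatever the $T_{g,n}$ are.

In a connected graph with at least one edge all the exponents of $\hbar$ are
nonnegative, and a white vertex has exponent zero only if $h=0$, $|B|=d=1$.
Such a vertex is $-\partial(\sqrt{T_0}\,\xi)$. Consequently, for
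$(g,n)\neq(0,1)$,
\begin{equation}\label{tri}
\widehat W_{g,n}=(-1)^n\partial_1\cdots\partial_n
\Bigl(T_{g,n}\prod_j\sqrt{T_0(x_j)}\Bigr)+\cdots,
\end{equation}
where the omitted terms involve only $T_0$ and the $T_{h,k}$ with $2h+k<2g+n$.

We choose the $T_{g,n}$ by induction on $2g+n$. Assume that $W$ and
$\widehat W$ agree at all lower levels, and let
$\Delta=W_{g,n}-\widehat W_{g,n}$. Subtracting the loop equations we see that
$y(z_1)\Delta$ is even in $z_1$ and has no pole along $z_1=0$. By symmetry the same holds
for each variable. A pole along $z_i+z_j=0$ would then force one along
$z_i-z_j=0$, which is impossible in $\mathcal R_n$. So
$\Delta\in(z_1\cdots z_n)^{-1}\C[[x_1,\dots,x_n]]$. The map
$f\mapsto\partial(\sqrt{T_0}\,f)$ is a bijection of $\C[[x]]$ onto
$z^{-1}\C[[x]]$, hence by (\ref{tri}) we can make $\Delta$ vanish by a symmetric
change of $T_{g,n}$. The lemma is proved.

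\medskip

The Airy solution will be summed with the help of the Gaussian ensemble
$\lambda_1>\dots>\lambda_N$, whose density is proportional to
$\prod_{i<j}|\lambda_i-\lambda_j|^\beta\exp(-\frac{\beta N}4\sum\lambda_i^2)$.
We use the following known facts, in which $\|\cdot\|_q$ is the $L^q$ norm,
$1\leq q<\infty$.
\begin{itemize}
\item[(a)] The points $\Lambda_i^N=N^{2/3}(2-\lambda_i)$ converge, in the sense
of finite dimensional distributions, to the eigenvalues
$\Lambda_1<\Lambda_2<\dots\to\infty$ of the stochastic Airy operator
(\cite{RRV}, Theorem~1.1).
\item[(b)] The processes $\{N\lambda_i\}$ as $N\to\infty$ and
$\{\sqrt a\,(\Lambda_i-a)\}$ as $a\to+\infty$ converge in law to the stationary
process $\mathrm{Sine}_\beta$ of density $1/\pi$ (\cite{VV}, Theorem~1 and
Corollary~3).
\item[(c)] There is $\eta_0>0$ such that for $|\re X|\leq2$, $0<\im X\leq\eta_0$
$$\Bigl\|\sum_i\frac1{X-\lambda_i}-N\,\frac{X-\sqrt{X^2-4}}2\Bigr\|_q
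\leq\frac{C_q}{\im X}$$
(\cite{BMP}, Theorem~1.1 and Remark~1.3).
\item[(d)] For $\beta=1$ and $a>0$ the event $\Lambda_1^N\leq-a$ has probability at
most $C\exp(-a^{3/2}/C)$ (\cite{LR}, Theorem~1, and Gaussian concentration for
$a>2N^{2/3}$).
\end{itemize}

\begin{lemma}
Put $E_i=\hbar^{2/3}\Lambda_i$, $\hbar>0$. The series
$\sum_g\hbar^{2g-2+n}\check A_{g,n}(s)$ converges absolutely and locally
uniformly in $\re s_j>0$, and its sum is the joint cumulant of the variables
$\sum_ie^{-s_jE_i}$, $j=1,\dots,n$. Moreover, for $s>0$, $a\in\R$ and
$0<\ell\leq1$
\begin{equation}\label{count}
\bigl\|\#\{i:a\leq\Lambda_i\leq a+\ell\}\bigr\|_q\leq
C_{q,s}\,(1+\ell\sqrt{a_+})\,e^{-sa_-},\qquad a_\pm=\max(\pm a,0).
\end{equation}
\end{lemma}

{\em Proof of Lemma 2.} Since $\check A_{g,n}$ is homogeneous of degree
$\frac32(2g-2+n)$, we may take $\hbar=1$. Throughout, $N$ is large. The
imaginary part of (c) gives
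\begin{equation}\label{countN}
\bigl\|\#\{i:|\Lambda_i^N-a|\leq\ell\}\bigr\|_q\leq C_q(1+\ell\sqrt{a+\ell}\,)
\end{equation}
for $0\leq a\leq4N^{2/3}$ and $0<\ell\leq\eta_0N^{2/3}$; for larger $\ell$ this
is trivially true. Let $S_N(s)=\sum_ie^{-s\Lambda_i^N}$, $s>0$. If $\beta=1$,
then $S_N(s)$ is bounded in every $L^q$. Indeed, the points in $[0,4N^{2/3}]$ are
controlled by (\ref{countN}), and the larger ones contribute at most
$Ne^{-4sN^{2/3}}$. For those in $[-k-1,-k]$ we combine (d) with (\ref{countN})
for $a=0$, $\ell=k+1$.

For general $\beta$ put $P_k=\sum\lambda_i^k$ and $P_I=(P_{k_j})_{j\in I}$.
Integration by parts gives, for $k\geq-1$, the following recursion for the joint cumulants:
\begin{align*}
N\kappa(P_{k+2},P_I)={}&\sum_{i+i'=k}\Bigl(\kappa(P_i,P_{i'},P_I)
+\sum_{J\subset I}\kappa(P_i,P_J)\,\kappa(P_{i'},P_{I\setminus J})\Bigr)\\
&+(\alpha-1)(k+1)\,\kappa(P_k,P_I)
+\alpha\sum_{j\in I}k_j\,\kappa(P_{k+k_j},P_{I\setminus j}).
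\end{align*}
By induction, $\kappa(P_{k_1},\dots,P_{k_n})=\sum_gN^{2-2g-n}\mu_g(k_1,\dots,k_n)$,
a finite sum in which $\mu_g$ is a polynomial in $\alpha-1$ of degree at most
$2g+n-1$ with nonnegative coefficients. So
$|\mu_g|\leq D^{2g+n-1}\mu_g|_{\beta=1}$, where $D=\max(1,|\alpha-1|)$. For
$s_j>0$ and $u_j=N^{2/3}s_j$ put
$$Y_{g,n}^N=N^{2-2g-n}\sum_{k_1,\dots,k_n}\mu_g(k_1,\dots,k_n)
\prod_j\frac{e^{-2u_j}u_j^{k_j}}{k_j!}.$$
For $\beta=1$ all terms are nonnegative, and $\sum_gY^N_{g,n}$ is the joint
cumulant of $S_N(s_1),\dots,S_N(s_n)$, which is bounded. Comparing a general
$\beta$ with the case $\beta=1$ of size $\lfloor N/2D\rfloor$ and the same $u_j$,
we get
\begin{equation}\label{dom}
|Y_{g,n}^N|\leq C\,4^{-g}
\end{equation}
with $C$ independent of $N$ and $g$. The same comparison justifies rearranging
the sums, so $\sum_gY^N_{g,n}$ is the joint cumulant for every $\beta$. Thus
$S_N(s)$ is always bounded in $L^q$. The points with $|\Lambda_i^N|>k$ contribute
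at most $e^{-sk/2}(S_N(s/2)+S_N(2s))$ to $S_N(s)$. Hence, by (a), the $S_N(s_j)$
converge to $S(s_j)=\sum_ie^{-s_j\Lambda_i}$ with all joint moments. Estimate
(\ref{count}) follows from (\ref{countN}) if $a\geq0$, and from the inequality
$\#\{\Lambda_i\leq a+1\}\leq e^{s(a+1)}S(s)$ if $a<0$.

Now we find the limit of $Y^N_{g,n}$. Let
$G_{g,n}=\sum\mu_g(k_1,\dots,k_n)\prod X_j^{-k_j-1}$, with $X/2$ subtracted from
$G_{0,1}$, and put
$$G^N_{g,n}(x_1,\dots,x_n)=N^{2-2g-5n/3}\,
G_{g,n}(2+N^{-2/3}x_1,\dots,2+N^{-2/3}x_n).$$
The recursion says that $G^N_{0,1}=-\sqrt{x(1+x/4N^{2/3})}$, and that the
remaining expressions (\ref{loop}) formed with $G^N$ vanish, except for
$L_{1/2}(z,\emptyset)=(\alpha-1)/2N^{1/3}$. At distance at least $\delta$ from
the cut $[-4N^{2/3},0]$ we have $\sqrt{\delta/2}\leq|G^N_{0,1}|\leq1+|x|$. By
induction and Cauchy's estimates, $G^N_{g,n}$ is holomorphic off the cut, is
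bounded at distance $\geq\delta$ from it by a polynomial independent of $N$, and
converges locally uniformly to $A_{g,n}$. In particular, $A_{g,n}$ is symmetric.
We have $Y^N_{g,n}=(2\pi i)^{-n}\oint G^N_{g,n}e^{\sum s_jx_j}dx_1\cdots dx_n$,
with contours at distance $1$ from the cut, so $Y^N_{g,n}\to\check A_{g,n}(s)$.
Together with (\ref{dom}) this proves the lemma for real $s_j$.

It remains to allow complex $s_j$. Laplace transforms of positive measures on
$[0,\infty)^n$ are preserved by sums, products, restriction to a diagonal,
division by $z_i$ or $z_i+z_j$, the operators $-\partial/\partial z_j$ and the
operation $f\mapsto-(f(z)-f(z_j))/(z-z_j)$. Start from
$4z_1z_2A_{0,2}=\alpha/(z_1+z_2)^2$ and $2zA_{\frac12,1}=(\alpha-1)/2z$. The Airy
recursion then shows that $A_{g,n}\prod2z_j$, for $(g,n)\neq(0,1)$, is the Laplace
transform of a measure $v_{g,n}$ which is a polynomial in $\alpha-1$ of degree at
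most $2g+n-1$ with positive measures as coefficients. From
$$\check A_{g,n}(s)=\int\prod_j\frac{e^{-\ell_j^2/4s_j}}{2\sqrt{\pi s_j}}\;
v_{g,n}(d\ell)$$
we obtain, whenever $\re(1/s_j)\geq1/s_*>0$ for all $j$,
$$|\check A_{g,n}(s)|\leq D^{2g+n-1}\prod_j(s_*/|s_j|)^{1/2}\;
\check A_{g,n}(s_*,\dots,s_*)\big|_{\beta=1}.$$
By the real case and homogeneity the series converges locally uniformly, and the
lemma follows by analytic continuation.

\medskip

{\em Proof of Theorem 1.} Put $W^\ep_{g,n}=\sum_m\ep^mW_{g,n}^{(m)}$. By Lemma 1
and (\ref{deg}) we have $M_n[W^\ep]=\langle M_n[A^T]\rangle_\ep$, where the new
average of $w_{k_1}\cdots w_{k_d}$ is obtained from the old one by replacing
$\hbar$ with $\ep^3\hbar$ and multiplying by $\ep^{\sum(2k_i-2)}$. In other
words, now
$$T=T_0^\ep+\hbar\sum_k\xi_kx^k,\qquad T_0^\ep(x)=T_0(\ep^2x)/\ep^2,$$
and $\langle\xi_{k_1}\cdots\xi_{k_d}\rangle_\ep$ is $\ep^{\sum(2k_i+1)}$ times a
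power series in $\ep^3\hbar$. So no negative powers of $\ep$ occur. A given power
of $\ep$ involves finitely many monomials in the $w_k$ or in the $\xi_k$, with
coefficients that are polynomials in $\hbar$.

The terms $\Theta$ do not contribute to the transform $f\mapsto\check f$, since
their coefficients are polynomials in the $x_j$. In the other terms we substitute
$T^{-1}(x_j)$ for $x_j$. This is legitimate coefficientwise, because
\begin{equation}\label{subst}
F(T(x))\,T'(x)-F(x)=\partial\sum_{k\geq1}\frac{(T(x)-x)^k}{k!}\,F^{(k-1)}(x).
\end{equation}
The coefficients of $\exp\sum s_jT^{-1}(x_j)$ are $\exp\sum s_jx_j$ times
polynomials in $s_j,x_j$, and multiplication by $x_j$ under the integral amounts to
$\partial/\partial s_j$. So by Lemma 2 each coefficient of the transform of
$M_n[W^\ep]$ is a convergent series in $\hbar$, and
\begin{equation}\label{mom}
\check M_n[W^\ep]=\Bigl\langle\Ex\prod_{j=1}^n\sum_ie^{-s_jR(E_i)}
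\Bigr\rangle_\ep,\qquad R(E)=-T^{-1}(-E).
\end{equation}
The first assertion of the theorem follows, since
\begin{equation}\label{conn}
\sum_m\ep^mZ_n^{(m)}=\sum_\Pi(-1)^{|\Pi|-1}(|\Pi|-1)!
\prod_{B\in\Pi}\check M_{|B|}[W^\ep](s_B).
\end{equation}

Fix $\Pi$, and take for each block an independent copy of the process $\{E_i\}$
and of $\xi$. Let $e_j$ run over the points of the copy attached to the block of
$j$, and let $R_j$ be the corresponding copy of $R$. Take
$\phi\in C_c^\infty(\R^{n-1})$ and put
$\hat\phi(\omega)=\int\phi(\tau)e^{-i\tau\cdot\omega}d\tau$. By (\ref{mom}), the
integral of $\hbar\,\phi(\tau)$ against the product in (\ref{conn}) is the formal
average of
\begin{equation}\label{test}
\hbar\,\Ex\sum_{e_1,\dots,e_n}e^{-\sum b_jR_j(e_j)}\;
\hat\phi\Bigl(\frac{R_2(e_2)-R_1(e_1)}\hbar,\dots,
\frac{R_n(e_n)-R_1(e_1)}\hbar\Bigr),
\end{equation}
regarded as a power series in $\ep$ and the $\xi$'s. Put
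$\omega_j=(e_j-e_1)/\hbar$, and let $R_0$ be the value of $R$ at $\xi=0$. The
coefficients of the arguments of $\hat\phi$ are polynomials in
$e_1,\omega_j,\hbar$, and
\begin{equation}\label{arg}
\frac{R_j(e_j)-R_1(e_1)}\hbar=R_0'(e_1)\,\omega_j+\eta_j(e_1)+O(\hbar).
\end{equation}
Here $\eta_j$ is linear in the $\xi$'s, depends only on the block of $j$, and
vanishes on the block of $1$. Thus every coefficient of the summand in
(\ref{test}) is a finite sum of terms
$\hbar^ae_1^k\,e^{-\sum b_je_j}\psi(\omega)$ with $a,k\geq0$ and $\psi$ a
Schwartz function. We claim that
\begin{equation}\label{lim}
\lim_{\hbar\to0}\hbar\,\Ex\sum_{e_1,\dots,e_n}e_1^k\,e^{-\sum b_je_j}\psi(\omega)
=\int_0^\infty E^ke^{-bE}\,\sigma_{\Pi,r(E)}(\psi)\,dE,\qquad
r(E)=\frac{\sqrt E}\pi,
\end{equation}
where $dp_1\otimes\sigma_{\Pi,r}$ is the product, over the blocks $B$, of the
$|B|$-th moment measures of $\mathrm{Sine}_\beta$ of density $r$.

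To see this, take a continuous $\chi$ with support in $[0,1]$ and integral $1$,
and put $p_j=(e_j-E)/\hbar$. The expression under the limit equals
$$\int_\R dE\;\Ex\sum_{e_1,\dots,e_n}\chi(p_1)\,e_1^k\,e^{-\sum b_je_j}\,
\psi(p_2-p_1,\dots,p_n-p_1).$$
By (\ref{count}) with $\ell=\hbar^{1/3}$ and $s=2b$, the sum of $e^{-b_jE_i}$ over
the points in any interval $[E',E'+\hbar]$ has $L^q$ norm at most $Ce^{-c|E'|}$,
uniformly in $\hbar\leq1$. By H\"older's inequality, the part of the above sum
with $(p_2,\dots,p_n)$ in the unit cube at $l\in\mathbb Z^{n-1}$ has $L^2$ norm at
most $Ce^{-c|E|/2}(1+|l|)^{-n}$. This gives domination in $E$ and $l$, as well as
uniform integrability. For fixed $E>0$ the process $\{(E_i-E)/\hbar\}$ tends by (b)
to $\mathrm{Sine}_\beta$ of density $r(E)$, and for $E<0$ it tends by (\ref{count})
to the empty process. So (\ref{lim}) is proved. Estimate (\ref{count}) also shows that
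the number of points of $\mathrm{Sine}_\beta$ in an interval has all moments, whence
$|\sigma_{\Pi,r}(\psi)|\leq C_\psi\,r(1+r)^{n-1}$.

By stationarity, $\sigma_{\Pi,r}$ is invariant under a common shift of the
$\omega_j$ in any block not containing $1$. Therefore the terms $\eta_j$ in
(\ref{arg}) drop out of the limit. The limit of (\ref{test}) is then
independent of the $\xi$'s, and the formal average leaves it unchanged. The
alternating sum in (\ref{conn}) turns $\sigma_{\Pi,r}$ into $\sigma_{n,r}$. Put
$$Q(r)=\sigma_{n,r}(\hat\phi)=r\int\hat\phi(\omega/r)\,\sigma_{n,1}(d\omega)
=\int\phi(\tau)\,r\,K_n\Bigl(\frac\tau{2\pi r}\Bigr)d\tau .$$
We have shown that $\int\phi\,\hbar Z_n^{(m)}d\tau$ tends to the coefficient of
$\ep^m$ in
$$\int_0^\infty e^{-bR_0(E)}\,Q\Bigl(\frac{r(E)}{R_0'(E)}\Bigr)R_0'(E)\,dE.$$
The relation $T_0'\sqrt{T_0}=y$ means that $r(E)/R_0'(E)=\rho_\ep(R_0(E))$. We
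now take $R_0(E)$ as the variable of integration, using (\ref{subst}). There are
no boundary terms, because $R_0(E)-E=O(E^2)$ and all $(r\,d/dr)^kQ$ are
$O(r(1+r)^{n-1})$. The result is $\int_0^\infty e^{-bE}Q(\rho_\ep(E))\,dE$, that
is, (\ref{U}) paired with $\phi$. Theorem 1 is proved.

\medskip

For Theorem 2 we need the leading pole of $W_{g,2}$ along $z_1+z_2=0$.

\begin{lemma}
The expansion (\ref{cg}) exists. For any solution,
$(x_1-x_2)^{2g+2}\,W_{g,2}$ has no pole along $z_1+z_2=0$, and
$$(x_1-x_2)^{2g+2}\,W_{g,2}\Big|_{z_2=-z_1}
=-\frac{(2g+1)!\;c_g}{(-2y(z_1))^{2g}}.$$
\end{lemma}

{\em Proof of Lemma 3.} Define holomorphic functions $F_{g,n}$ of
$p_j\in\C\setminus\R$ by $F_{0,1}=-i\operatorname{sgn}\im p$ and the Airy
recursion, with $p$ in place of $x$. The functions $a^{-n/2}A_{g,n}$, taken at
$x_j=-a+p_j/\sqrt a$ with $\re z_j>0$, obey the same recursion. By induction they
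converge to $F_{g,n}$ as $a\to+\infty$. If $A_{g,2}$ has a pole of order $k$ along
$z_1+z_2=0$, then by homogeneity its leading part is a multiple of
$z_1^{2k-6g-4}(x_1-x_2)^{-k}$. For $\im p_1>0>\im p_2$ the size of $a^{-1}A_{g,2}$
is then $a^{3(k-2g-2)/2}$. Hence $k\leq2g+2$. Denoting by $C_g$ the coefficient of
$z_1^{-2g}(x_1-x_2)^{-2g-2}$, we get
\begin{equation}\label{flat}
F_{g,2}=C_g\,i^{-2g}(p_1-p_2)^{-2g-2},\qquad\im p_1>0>\im p_2.
\end{equation}

Consider now the joint cumulants $H_n^N$ of the random function
$H^N(p)=\sum_i(p-N\lambda_i)^{-1}$. By integration by parts, the expression
(\ref{loop}) formed with them, with the genus labels erased, equals
$\frac pNH^N_{n+1}(p,I)-\delta_{n,0}$. By (c) and Montel's theorem, along a
subsequence all $H_n^N$ converge to holomorphic functions $H_n$ with
$|H_n-\delta_{n,1}F_{0,1}|\leq C_n\prod|\im p_j|^{-1}$. So the functions
$$H_{n,\hbar}(p)=\hbar^{-n}\bigl(H_n(p/\hbar)-\delta_{n,1}F_{0,1}\bigr)$$
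are locally bounded, uniformly in $\hbar$, and the limiting equations take the form
$$H_{n,\hbar}=\delta_{n,2}F_{0,2}+\hbar\,\Phi_n(H_{1,\hbar},\dots,H_{n+1,\hbar}).$$
Here $\Phi_n$ does not depend on $\hbar$, and is built from products, derivatives,
divided differences and restriction to a diagonal. The formal series
$\sum_g\hbar^{2g-2+n}F_{g,n}$, with $F_{0,1}$ omitted, solve the same system. If
they approximate all $H_{n,\hbar}$ locally uniformly up to $O(\hbar^k)$, then by
the system they do so up to $O(\hbar^{k+1})$. Therefore
$H_{2,\hbar}\sim\sum_g\hbar^{2g}F_{g,2}$, together with derivatives.

The mixed derivative of $H_2^N$ at $(i\eta,-i\eta)$ is the variance of
$\sum_j(i\eta-N\lambda_j)^{-2}$. The points with $|N\lambda_j|>k$ contribute at
most $2|\im H^N(ik)|/k$ to this sum, which by (c) is $O(1/k)$ in every $L^q$ for large $N$. So
by (b) and (c) the variance converges to the one for $\mathrm{Sine}_\beta$ of density
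$1/\pi$. By Plancherel's formula the latter is
$16\int_0^\infty\theta^2K_2(\theta)e^{-4\eta\theta}d\theta$. Taking $\eta=1/\hbar$
and using (\ref{flat}), we obtain (\ref{cg}) with
$C_g=-(2g+1)!\,c_g/(-2)^{2g}$. This is the lemma for the Airy solution.

For a general solution we use the graphs from the proof of Lemma 1. A pole of
$W_{g,2}$ along $z_1+z_2=0$ can only come from a white vertex with $B=\{1,2\}$,
and has order at most $2h+2$, where $h$ is the label of that vertex. If the graph
has a black vertex, then either its label is positive or it lies on a cycle, so
that $h<g$. Hence the pole of order $2g+2$ is that of $A^{T_0}_{g,2}$, whose
coefficient is $C_g(T_0'\sqrt{T_0})^{-2g}=C_g\,y(z_1)^{-2g}$, as required.

\medskip

{\em Proof of Theorem 2.} The derivative in (\ref{term}) equals
$$\frac1{(2\pi i)^2}\iint f\,e^{it(x_1-x_2)}dz_1dz_2,\qquad
f=4z_1z_2\Bigl(-\frac{x_1+x_2}2\Bigr)^{\nu}e^{b(x_1+x_2)/2}\,W_{g,2}.$$
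Since $W^{(m)}_{g,2}=0$ for $m<0$, all homogeneous components of $f$ have degree at
least $d=2\nu-6g-2$. Enlarging $k$ if necessary, we have in the strip
\begin{equation}\label{fb}
|f|\leq C\,\frac{(|z_1|+|z_2|)^{d+3k}}{|z_1z_2(z_1+z_2)|^k}\,
e^{-c(|z_1|^2+|z_2|^2)}.
\end{equation}
Let $\Gamma(a)$ be the upward path consisting of the segment with ends
$\pm\frac\delta3(1+i)$ and two vertical rays, with a detour to the right of the
origin along the circle $|z|=at^{-1/2}$. Let $\overline\Gamma(a)$ be its complex
conjugate, also directed upwards. Keeping $\re z_2=2\delta/3$, we move the
$z_1$ contour to $\Gamma(1)$. Then we move the $z_2$ contour to
$\overline\Gamma(3)$ if $|z_1|\leq2t^{-1/2}$, and to $\overline\Gamma(1)$
otherwise. The pole $z_2=-z_1$ is crossed precisely when $z_1$ belongs to the part
$\Gamma^-$ of $\Gamma(1)$ where $\im z_1<0$ and $|z_1|>2t^{-1/2}$.

On the new contours $|z_1|$, $|z_2|$ and $|z_1+z_2|$ are at least $t^{-1/2}$ for
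large $t$. The factors $e^{itx_1}$ and $e^{-itx_2}$ are bounded on the arcs, equal to
$e^{-t|z_j|^2}$ on the segments, and exponentially small on the rays. By
(\ref{fb}) and rescaling, the double integral over these contours is
$O(t^{-(d+2)/2})=O(t^{3g-\nu})$. This is $o(t^{2g+1})$, because $\nu>g-1$.

By Lemma 3 the residue is $\sum_{j=0}^{2g+1}t^jr_j(z_1)$, where
$$r_j=\operatorname*{Res}_{z_2=-z_1}\;\frac{(i(x_1-x_2))^j}{j!}\,f\,dz_2.$$
The function $r_j$ is holomorphic in the strip away from $0$, decays rapidly at
infinity, and is $O(|z_1|^{d+1+2j})$ at $0$. The terms with $j\leq2g$ therefore
contribute $O(t^{3g-\nu}+t^{2g}\log t)$ to the integral over $\Gamma^-$. The
function $r_{2g+1}$ is integrable at $0$, so the limit in (\ref{term}) is
$\frac1{2\pi i}\int_{-i\infty}^0r_{2g+1}\,dz_1$. At $z_1=-i\sqrt E$ we have
$-2y=2\pi i\rho$, and Lemma 3 gives
$$r_{2g+1}\,dz_1=i\,c_g\,(2\pi\rho(E))^{-2g}E^\nu e^{-bE}\,dx_1.$$
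As $x_1=-E$ runs from $-\infty$ to $0$, we arrive at (\ref{term}).

\begin{rem}
For $\beta=2$ a general spectral curve is reached from the Airy one by a shift of
the KdV times. The puncture and dilaton equations, which correspond to affine
changes of $x$, express each genus through Witten-Kontsevich numbers and the
derivatives of a single genus zero function; see \cite{IZ}, and \cite{Z} for
Weil-Petersson volumes. Lemma 1 uses all changes of $x$ and does not need
integrability. Changes of coordinate were applied to tau-functions in \cite{A},
and to finite $\beta$-ensembles in \cite{Sh, BFG}.
\end{rem}

\begin{rem}
For $\beta=2$ the identity in Lemma 2 is due to A.~Okounkov \cite{O}. For related
work on Laplace transforms and topological expansions at the edge for general
$\beta$ see \cite{GS, X}. The positivity in $\alpha-1$ that we used is familiar
from the enumeration of maps \cite{LC}. The coefficients $c_g(\beta)$ were studied
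in \cite{FJM}, and the loop equations of the sine and Airy processes in \cite{BH}.
The case $\beta=1$, $y=z$ of Lemma 3 corresponds to the high energy computation
of \cite{DEHR}.
\end{rem}

\end{document}
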